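# Decomposing regular tournaments into oriented trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oriented form of Ringel's problem asks whether every regular tournament on $2n+1$ vertices decomposes into copies of any given oriented tree with $n$ edges. We prove this for every large tree in which linearly many vertices are adjacent to both an in-leaf and an out-leaf, with no restriction on the maximum degree. It follows that almost every oriented tree with $n$ edges decomposes every such tournament. We also settle the asymptotic problem for all trees: every regular tournament on $m\ge(2+o(1))n$ vertices contains $m$ edge-disjoint copies of every oriented tree with $n$ edges.

## 1 Introduction

A graph or oriented graph $T$ *decomposes* $G$ if the edges of $G$ can be partitioned into copies of $T$. In 1963 Ringel [16] conjectured that every tree with $n$ edges decomposes $K_{2n+1}$. For large trees of bounded degree, Böttcher, Hladký, Piguet and Taraz [2] proved an approximate version, and Joos, Kim, Kühn and Osthus [6] proved the exact statement. Allen, Böttcher, Clemens and Taraz [1] proved it for large trees with linearly many leaves and maximum degree $o(n/\log n)$, and hence for almost all trees. Montgomery, Pokrovskiy and Sudakov [12] gave an asymptotic solution for all trees. Finally, the same authors [13] and, independently, Keevash and Staden [7] proved the conjecture for all large $n$.

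Much less is known when the edges have directions. Every regular tournament on $2n+1$ vertices contains *one* copy of each oriented tree with $n$ edges. For large $n$ this follows from the proof of Sumner's conjecture by Kühn, Mycroft and Osthus [8], and for all $n$ from a recent theorem on Eulerian digraphs in a paper of Mubayi and Verstraëte [14]. Kühn and Osthus [9] proved that large regular tournaments decompose into Hamilton cycles, as conjectured by Kelly. For trees, the corresponding question is the following.

**Question 1.1.** *Does every oriented tree with $n$ edges decompose every regular tournament on $2n+1$ vertices?*

We have not found this question stated in print. A positive answer would imply Ringel's conjecture, but the undirected proofs do not apply to it. The proof in [13] uses the cyclic symmetry of $K_{2n+1}$, and those in [1, 7] use quasirandomness. A regular tournament need have neither property; for instance, two of its vertices may have no common outneighbour.

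Our first result answers Question 1.1 for almost all trees.

**Theorem 1.2.** *Let $T$ be a uniformly random labelled oriented tree with $n$ edges. Then, asymptotically almost surely, $T$ decomposes every regular tournament on $2n+1$ vertices.*

Our second result answers it asymptotically for every tree. This extends the asymptotic form of Ringel's conjecture [12] to tournaments.

**Theorem 1.3.** *For every $\alpha>0$ there exists $n_0$ such that the following holds. If $T$ is an oriented tree with $n\ge n_0$ edges, then every regular tournament on $m\ge(2+\alpha)n$ vertices contains $m$ edge-disjoint copies of $T$.*

The constant $2$ is optimal, since a regular tournament on fewer than $2n+1$ vertices has no vertex of outdegree $n$.

Both theorems come from a single sufficient condition. Call a vertex of an oriented tree a *pivot* if it is adjacent to both an in-leaf and an out-leaf. Mycroft and Naia [15] used such vertices to cover exceptional vertices when embedding a spanning tree in a tournament. We use them to cover leftover edges.

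**Theorem 1.4.** *For every $\alpha>0$ there exist $\varepsilon>0$ and $n_0$ such that the following holds for $n\ge n_0$. Suppose that*

1. *$T$ is an oriented tree with $n$ edges and at least $\alpha n$ pivots, and*
2. *$G$ is a tournament on $2n+1$ vertices in which every indegree and outdegree is at least $(1-\varepsilon)n$.*

*Then $T$ decomposes $G$.*

Condition 2 holds for all regular tournaments, and also for almost all tournaments. We do not obtain exact decompositions for trees with few pivots, so Question 1.1 remains open in full generality.

### 1.1 Proof outline for Theorem 1.4

We set aside two leaves at each of a small proportion of the pivots, and cut the rest of $T$ into a small *core* and *pieces* of bounded size. We embed the $2n+1$ cores first, so that each vertex of $G$ plays each role in the core exactly once.

**Packing the pieces.** Growing each piece randomly from the core gives a fractional packing, with two kinds of constraint: each edge of $G$ may be used once in total, and each vertex once per copy. The first holds because $G$ is almost regular. The second holds with room to spare because of the pivots. Wherever a pivot is placed, a given vertex of $G$ is a candidate for only one of its two leaves.

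We round this fractional packing using a hypergraph matching theorem. A vertex of $T$ of very high degree creates large codegrees, since it makes the use of an edge $yz$ strongly correlated with the use of $z$ by one particular copy. We remove these correlations beforehand by means of a random matching with bounded range of dependence.

**Adding the leaves.** An unused edge $y\to z$ can carry either an out-leaf at $y$ or an in-leaf at $z$. We use this choice to give every vertex exactly the numbers of outedges and inedges that it needs, and then distribute these edges among the copies by random perfect matchings. This two-step method of finishing with leaves is due to Allen, Böttcher, Clemens and Taraz [1] in the undirected setting.

### 1.2 Structure of the paper

Section 2 collects notation and tools, and Section 3 constructs the random matching. We pack the pieces in Section 4 and add the leaves in Section 5, which proves Theorem 1.4. Theorems 1.2 and 1.3 are deduced in Section 6, and Section 7 discusses what remains open.

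## 2 Notation and auxiliary results

We write $N_G^+(y)$ and $N_G^-(y)$ for the out- and inneighbourhood of $y$, and $N_G(y)$ for their union. The least indegree or outdegree in $G$ is $\delta^0(G)$. A tournament is *regular* if each vertex has equal indegree and outdegree. A leaf is an *out-leaf* if its edge points towards it, and an *in-leaf* otherwise. Distances and degrees ignore directions.

By $a=b\pm c$ we mean $|a-b|\le c$. By $a\ll b$ we mean that $a$ is positive and sufficiently small in terms of $b$. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Implicit constants in asymptotic notation may depend on all the fixed parameters.

### 2.1 Structural results for tournaments and trees

**Lemma 2.1.** *Let $n$ be large and let $G$ be a tournament on $2n+1$ vertices with $\delta^0(G)\ge0.99n$. If $A,B\subseteq V(G)$ each have size at least $0.99n$, then at least $n^2/60$ edges go from $A$ to $B$. The sets need not be disjoint.*

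*Proof.* We may assume that $|A|\le n$. If $|A\cap B|\ge n/5$, then the edges inside $A\cap B$ suffice. Otherwise at most $0.23n$ vertices lie outside $A\cup B$. At least $0.99n|A|-\binom{|A|}2\ge0.49n|A|$ edges leave $A$, so at least $0.26n|A|$ of them end in $B$. ∎

Let $Q^+$ and $Q^-$ be the transition matrices for moving to a uniformly random outneighbour and inneighbour, respectively, in $G$.

**Lemma 2.2.** *Suppose that $1/n\ll\varepsilon\ll1/L\ll\gamma$, and let $G$ be a tournament on $m=2n+1$ vertices with $\delta^0(G)\ge(1-\varepsilon)n$. Every product of at most $L$ matrices from $\{Q^+,Q^-\}$ has column sums at most $1+\gamma$. If there are exactly $L$ factors, then all entries are at most $(1+\gamma)/m$.*

*Proof.* Each factor has column sums at most $1+3\varepsilon$, so the product has column sums at most $1+\gamma/2$. By Lemma 2.1, any two vertices are joined by at least $n^2/60$ walks of length three with any prescribed directions. Hence a product of three factors has all entries at least $1/(40m)$. Applying such a product to a vector shrinks the difference between its largest and smallest entries by a factor of at most $39/40$. In a product of $L$ factors, the entries of a column therefore differ by at most $(39/40)^{\lfloor(L-1)/3\rfloor}\cdot2/n\le\gamma/(2m)$. ∎

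**Lemma 2.3.** *Suppose that $1/n\ll1/K\ll\varepsilon,1/L$. Every tree $T$ with $n$ edges has a non-empty set $S$ of at most $\varepsilon n$ vertices such that each component of $T-S$ has at most $K$ vertices and at most two neighbours in $S$. Moreover, if a component has two such neighbours, then they are at distance at least $2L+1$.*

*Proof.* Root $T$. Repeatedly select a lowest vertex whose remaining subtree has at least $K$ vertices, and delete that subtree. Let $S_0$ consist of the selected vertices and the root. Then $|S_0|\le n/K+2$, and the components of $T-S_0$ have at most $K$ vertices.

Let $S_1$ be the closure of $S_0$ under lowest common ancestors, so $|S_1|\le2|S_0|$. Each component of $T-S_1$ has one neighbour above it and at most one below it, and at most $|S_1|$ components have both. Whenever these two neighbours are at distance at most $2L$, add the path between them to $S_1$. What remains of that component splits into components with one neighbour each. The resulting set has size at most $2L|S_1|\le\varepsilon n$. ∎

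### 2.2 Concentration and packing tools

Besides Chernoff's inequality we use two concentration results. The first is immediate from the bounded differences inequality [10].

**Lemma 2.4.** *Let $X=\sum_iX_i$, where each $X_i\in[0,w_i]$ is determined by at most $k$ members of a family of independent random variables. Suppose that $\sum_iw_i\le M$, and that for each variable the sum of $w_i$ over the terms depending on it is at most $c$. Then*
$$\mathbb P(|X-\mathbb EX|>t)\le2\exp\bigl(-2t^2/(kMc)\bigr).$$

**Lemma 2.5** (see [11]). *Let $X_1,X_2,\dots,X_r\in[0,1]$ be adapted to a filtration $(\mathcal F_i)$. Suppose that $\mathbb E(X_i\mid\mathcal F_{i-1})\le a_i$ for constants $a_i$ with $\sum_ia_i\le\mu$. Then $\mathbb P(\sum_iX_i>2\mu)\le e^{-\mu/3}$.*

We also need the following case of a theorem of Ehard, Glock and Joos. For a function $\omega$ on edges and a set $F$ of edges, write $\omega(F)=\sum_{e\in F}\omega(e)$.

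**Theorem 2.6** ([4, Theorem 1.2]). *For every $r\ge2$ there exists $\sigma>0$ such that the following holds for all large $\Delta$. Let $\mathcal H$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\sigma^2})$ edges. Given at most $\exp(\Delta^{\sigma^2})$ functions $\omega\colon E(\mathcal H)\to[0,\infty)$, there is a matching $\mathcal M$ such that*
$$\omega(\mathcal M)=(1\pm\Delta^{-\sigma})\,\omega(E(\mathcal H))/\Delta$$
*for each of these functions which satisfies $\omega(E(\mathcal H))\ge\Delta^{3/2}\max_e\omega(e)$.*

Small corrections will be made greedily, using the next lemma.

**Lemma 2.7.** *Suppose that $1/n\ll\eta\ll\kappa,1/K$, and let $G$ be a tournament on $2n+1$ vertices. We are given at most $\eta n^2$ tasks. Each task has a colour, one or two anchors in $V(G)$, an integer $k\in[K]$ and at least $\kappa n^k$ options. An option is a $k$-tuple of distinct vertices, and it comes with at most $K+1$ edges, each joining a vertex of the tuple to another such vertex or to an anchor. Suppose that each colour and each anchor occurs in at most $\eta n$ tasks.*

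*Then we can choose an option for each task so that no edge is chosen twice, tuples of the same colour are disjoint, and each vertex meets at most $\eta^{1/3}n$ chosen edges.*

*Proof.* Take the tasks in turn. Call a vertex *full* if it already lies in at least $\sqrt\eta\,n$ chosen tuples, and never put a full vertex in a new tuple. At any time there are at most $K\sqrt\eta\,n$ full vertices, and at most $K\eta n$ vertices lie in tuples of the current colour. Each vertex meets at most $(K+1)(\sqrt\eta\,n+1+\eta n)\le\eta^{1/3}n$ chosen edges. So at most $K(K+4)\eta^{1/3}n(2n+1)^{k-1}<\kappa n^k$ options are excluded. ∎

## 3 Local random matchings

A fractional matching in a bipartite graph is the expectation of a random matching. We show that, if there is a little slack, this random matching can be generated locally. The proof combines halving along trails, as in Gabow's edge-colouring algorithm [5], with the cutting of long alternating paths used by Chekuri, Vondrák and Zenklusen [3].

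**Lemma 3.1.** *For every $\eta\in(0,1)$ there exists $\rho\in\mathbb N$ such that the following holds. Let $\Gamma$ be a bipartite graph whose vertices carry independent uniform seeds from $[0,1]$. There is a rule which, given weights $t_e\ge0$ with sum at most $1-\eta$ at each vertex, produces a matching $M$ such that*

1. *$\mathbb P(e\in M)=t_e$ for each edge $e$;*
2. *any two vertices are both uncovered with probability at least $\eta^2/4$;*
3. *the set of edges of $M$ at a vertex $a$ is determined by the seeds and weights in the subgraph induced by the vertices within distance $\rho$ of $a$.*

*Proof.* Choose $1/\ell\ll\delta\ll1/D\ll\eta$ with $D=2^j$. All random choices below are independent, and each is made using the seed of a vertex incident with the objects concerned.

Replace each edge $e$ by a Poisson number of parallel copies with mean $Dt_e/(1-3\eta/4)$. Then delete all copies at vertices of degree greater than $D$. Before the deletion, each degree is Poisson with mean at most $(1-\eta/4)D$, and so is at least $D$ with probability at most $\eta/16$. A Poisson variable $X$ satisfies $\mathbb E(Xf(X))=\mathbb EX\cdot\mathbb Ef(X+1)$. Hence the expected number of surviving copies of $e$ is at least $(1-\eta/8)Dt_e/(1-3\eta/4)$.

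Now repeat the following step $j$ times. At each vertex, pair off the incident copies according to a fixed order, leaving at most one unpaired. The pairs link the copies into paths and cycles, and the cycles are even since $\Gamma$ is bipartite. Delete each copy with probability $\delta$, and then delete each remaining path or cycle with more than $\ell$ copies. In each of the others, keep one of the two alternating classes at random.

In one step a given copy is lost in the two deletions with probability at most $\delta+2(1-\delta)^{\lfloor\ell/2\rfloor}\le2\delta$, so it survives with probability at least $(1-2\delta)/2$. A vertex of degree $d$ is left with degree at most $\lceil d/2\rceil$. After $j$ steps we therefore have a matching $M'$ with
$$\mathbb P(e\in M')\ge\frac{(1-\eta/8)(1-2\delta)^j}{1-3\eta/4}\,t_e\ge\frac{t_e}{1-\eta/2}.$$
Form $M$ by keeping each $e\in M'$ with probability $t_e/\mathbb P(e\in M')\le1-\eta/2$. This gives statements 1 and 2.

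In each step, the fate of a copy depends only on what lies within distance $\ell+2$ of it. So both the event $e\in M'$ and its probability are determined within a distance bounded in terms of $j$ and $\ell$. This gives statement 3. ∎

## 4 Packing most of each tree

Throughout this section and the next, fix constants with
$$\frac1n\ll\zeta\ll\kappa\ll\frac1K\ll\varepsilon\ll\frac1L\ll\gamma\ll\xi\ll\beta\ll\alpha\le\frac13,$$
and let $T$ and $G$ be as in Theorem 1.4. Put $V=V(G)$, $m=2n+1$, $w=\lfloor\beta n\rfloor$ and $p=\alpha/10$. We index the copies of $T$ by a set $I$ of size $m$ disjoint from $V$.

Take $S$ from Lemma 2.3, and designate one in-leaf and one out-leaf at each pivot. Call a pivot *intact* if neither it nor its designated leaves lie in $S$. There are at least $(\alpha-\varepsilon)n$ intact pivots. Let $W$ be a set of $w$ of them, and obtain $T'$ from $T$ by deleting the $2w$ designated leaves at $W$. In this section we find $m$ edge-disjoint copies of $T'$.

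### 4.1 The core

**Lemma 4.1.** *There are edge-disjoint embeddings $\varphi_x$ $(x\in I)$ of $T[S]$ in $G$ such that $x\mapsto\varphi_x(u)$ is a bijection from $I$ to $V$ for every $u\in S$.*

*Proof.* Root $T$ and treat the vertices $v\in S$ in order of depth. At any time each copy has at most $\varepsilon n$ vertices, and each vertex of $G$ lies in at most $\varepsilon n$ copies. If $v$ has no parent in $S$, then Hall's theorem immediately gives a bijection sending each $x$ to a vertex not yet in copy $x$.

Otherwise let $u\in S$ be the parent of $v$, and assume by symmetry that $u\to v$. Form a bipartite graph on two copies of $V$ from the edges $y\to z$ of $G$. Delete the edges already used, and those for which $z$ already lies in the copy $x$ with $\varphi_x(u)=y$. At most $2\varepsilon n$ edges are deleted at each vertex.

If there were no perfect matching, there would be sets $A$ and $B$ on opposite sides, with $|A|+|B|>m$ and no edge between them. The minimum degree forces $|A|,|B|\ge(1-3\varepsilon)n$. By Lemma 2.1, at least $n^2/60-2\varepsilon nm>0$ edges join them, a contradiction. A perfect matching gives the images of $v$. ∎

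Let $G_0$ consist of the unused edges of $G$, so $\delta^0(G_0)\ge(1-2\varepsilon)n$.

A *piece* is a component $P$ of $T'-S$. Its *attaching edges* are the one or two edges joining it to $S$, and we count these among the edges of $P$. A *slot* is a pair $s=(x,P)$ with $x\in I$. Its *anchors* are the images under $\varphi_x$ of the neighbours of $P$ in $S$. A *placement* of $s$ is an injection $\psi\colon V(P)\to V\setminus\varphi_x(S)$ which, together with $\varphi_x$, maps the edges of $P$ to edges of $G_0$.

A *resource* is an edge of $G_0$ or a pair $(x,z)\in I\times V$. A placement *uses* the images of the edges of $P$ and the pairs $(x,\psi(v))$ for $v\in V(P)$. We must place all the slots without using any resource twice.

### 4.2 Vertices of high degree

Partition the attaching edges into *bundles* according to their end in $S$ and their direction. Let $\rho$ be given by Lemma 3.1 with $\eta=\alpha/2$. The intervals
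$$\bigl(n^{1-100\rho\theta},\,n^{1-\theta}\bigr],\qquad\theta=(100\rho)^{-j},\quad2\le j\le\lceil1/\zeta\rceil+1,$$
are disjoint. So we can fix one such $\theta$ for which the bundles whose sizes lie in the interval contain at most $\zeta n$ edges in total. The at most $\zeta n$ pieces containing these edges, and their slots, are *postponed*. Put
$$\lambda=n^{-100\rho\theta}\ge n^{-1/100}\qquad\text{and}\qquad b=n^{3\rho\theta}.$$
A bundle is *heavy* if it has more than $n^{1-\theta}$ edges, and *light* if it has at most $\lambda n$. There are at most $n^\theta$ heavy bundles. Let $h$ be their total size. The designated leaf edges of intact pivots are not attaching edges, so $h\le(1-\alpha)n$.

Let $B$ be a heavy bundle at $u\in S$, let $x\in I$, and let $e$ be an edge of $G_0$ joining $\varphi_x(u)$ to a vertex $z$ in the direction of $B$. We call $\{e,(x,z)\}$ a *couple*, and give it weight $(1+\gamma)|B|/n$. The couples form a bipartite graph $\Gamma$ on the resources. Each resource lies in at most one couple for each heavy bundle. Thus $\Gamma$ has maximum degree at most $n^\theta$, and the weights at each resource sum to at most $(1+\gamma)h/n$.

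Define another graph, on $I\cup V$, by joining $x$ to $\varphi_x(u)$ whenever there is a heavy bundle at $u$. Two elements of $I\cup V$ are *close* if their distance in this graph is at most $2\rho$; in particular, each element is close to itself. Each element is close to at most $b$ elements.

Every resource consists of two elements of $I\cup V$. A step in $\Gamma$ keeps one of them and replaces the other by a neighbour. Hence:

$(*)$ If two resources are within distance $2\rho$ in $\Gamma$, then the elements of one can be matched to those of the other so that matched elements are close.

A placement $\psi$ of $(x,P)$ is *generic* if no $\psi(v)$ is close to $x$, to an anchor, or to $\psi(v')$ for some $v'\ne v$.

### 4.3 A fractional packing

**Lemma 4.2.** *For each slot $s=(x,P)$ there is a probability distribution $\mu_s$ on generic placements such that the following hold.*

1. *Any $j$ vertices of $P$ have prescribed images with probability at most $3(2/n)^j$.*
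2. *For $v\in V(P)$ and $z\in V$ we have $\mu_s(\psi(v)=z)\le(1+\gamma)/n$. If $v^+,v^-\in V(P)$ are the designated leaves of an intact pivot, then even $\mu_s\bigl(z\in\{\psi(v^+),\psi(v^-)\}\bigr)\le(1+\gamma)/n$.*
3. *For $v\in V(P)$ and $y\in V$ we have $\sum_{x\in I}\mu_{(x,P)}(\psi(v)=y)=1\pm\gamma$.*
4. *For each edge $f$ of $P$ and each edge $e$ of $G_0$ we have $\sum_{x\in I}\mu_{(x,P)}(f\mapsto e)\le(1+\gamma)/n$.*

*Proof.* If $P$ has two neighbours in $S$, choose a *middle edge* on the path between them, with each end at distance at least $L$ from the neighbour on its side. Removing it splits $P$ into two halves.

Grow $P$, or each half independently, outwards from its anchor. Send each vertex to a uniformly random $G_0$-neighbour of its parent's image which has the correct direction and lies outside $\varphi_x(S)$. Write $\mathbb P_x$ for the resulting distribution. Each step has at least $(1-3\varepsilon)n$ choices. So its transition probabilities are at most $(1+4\varepsilon)/n$, and at most $1+5\varepsilon$ times those of $Q^+$ or $Q^-$.

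Under $\mathbb P_x$, statement 1 therefore holds with bound $(2/n)^j$, and statement 2 with bound $(1+4\varepsilon)/n$. For the second part of statement 2, note that $z$ cannot be both an inneighbour and an outneighbour of the image of the pivot.

Apply Lemma 2.2 with $\gamma^3$ in place of $\gamma$. If $v$ is reached after at least $L$ steps, then by considering the last $L$ of them we get
$$\mathbb P_x(\psi(v)=y)\le(1+\gamma^2)/m.\tag{1}$$
As $x$ varies, each anchor runs through $V$ exactly once. Using (1), or the bound on column sums when there are fewer than $L$ steps, we find that for every $v$
$$\sum_x\mathbb P_x(\psi(v)=y)\le1+\gamma^2.\tag{2}$$
This is also true for $v\in S$, if we read $\psi(v)$ as $\varphi_x(v)$. Applying (2) to the end of $f$ which is embedded first gives statement 4, with bound $(1+2\gamma^2)/n$, for every edge $f$ other than the middle edge.

For a lower bound, let $u$ be the parent of $v$, and let $Y$ be the in- or outneighbourhood of $y$ in $G_0$ in which $\psi(u)$ must lie. Applying (2) outside $Y$ gives $\sum_x\mathbb P_x(\psi(u)\in Y)\ge|Y|-\gamma^2m$. At most $\varepsilon n$ indices $x$ have $y\in\varphi_x(S)$, so
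$$\sum_x\mathbb P_x(\psi(v)=y)\ge\frac{|Y|-\gamma^2m-\varepsilon n}{(1+\varepsilon)n}\ge1-3\gamma^2.\tag{3}$$

If there is a middle edge, condition on its being mapped to an edge of $G_0$. By (1), each of its ends lands in any given set of size $(1\pm2\varepsilon)n$ with probability $1/2\pm\gamma^2$. So, whatever the outcome on one half, the condition holds with probability $1/2\pm\gamma^2$. The conditioning thus multiplies the probability of any event concerning one half by $1\pm5\gamma^2$. For the middle edge itself, (1) shows that the sum in statement 4 is at most $(1+5\gamma^2)/n$.

Finally, condition on $\psi$ being generic, which makes it injective. This event has probability $1-O(b/n)$, so the upper bounds change by a factor $1+o(1)$. In (3), there are at most $3b$ indices $x$ for which $y$ is close to $x$ or to an anchor, and each contributes $O(1/n)$. For any other $x$, the probability that $\psi(v)=y$ and $\psi$ is not generic is $O(b/n^2)$. So the sum loses only $O(b/n)$, and all four statements follow. ∎

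### 4.4 Reserving resources

We label the resources independently at random.

- Each edge of $G_0$ is put in $R^+$ with probability $\beta-\xi$, is put in $R^-$ with probability $\beta-\xi$, is *spare* with probability $\xi$, and is otherwise *free*.
- Each pair $(x,z)$ is *reserved* with probability $p$, is *spare* with probability $p$, and is otherwise *free*.

Put $R=R^+\cup R^-$ and $q=2\beta-\xi$, so an edge is free with probability $1-q$. Let $Z_x$ be the set of vertices $z$ for which $(x,z)$ is reserved.

Define a digraph $J$ with two *nodes* $y^+$ and $y^-$ for each $y\in V$. An edge $y\to z$ in $R^+$ gives an edge $y^+\to z^-$ of $J$, and an edge $y\to z$ in $R^-$ gives an edge $z^-\to y^+$. A directed path in $J$ is *proper* if its interior nodes come from distinct vertices of $G$, different from those of its ends.

**Lemma 4.3.** *A.a.s. the following all hold.*

- **(R1)** *For all $y\in V$, $x\in I$ and $\sigma\in\{+,-\}$ we have*
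$$|N^\sigma_{R^\sigma}(y)|=w\pm2\xi n,\qquad|N^\sigma_{R^\sigma}(y)\cap Z_x|\ge3pw/4,\qquad|N_R(y)|\ge(4\beta-4\xi-\gamma)n.$$
- **(R2)** *If $y\ne y'$, then $|N_R(y)\cap N_R(y')|\le9\beta^2n$.*
- **(R3)** *If $X\subseteq I$ and $Y\subseteq V$ have size at least $\xi n$, then at least $p|X||Y|/2$ pairs in $X\times Y$ are reserved.*
- **(R4)** *From any node of $J$ to any other there are at least $\beta^5n^{\ell-1}$ proper paths of length $\ell$, for some $\ell\in\{3,4\}$.*
- **(R5)** *Every slot $(x,P)$ has at least $\kappa n^{|V(P)|}$ placements which use only spare resources.*

*Proof.* Properties (R1)–(R3) follow from Chernoff's inequality and a union bound.

For (R4), consider the undirected graph in which $y^+$ is joined to $z^-$ whenever $y\to z$ in $G_0$. By Lemma 2.1, nodes of opposite signs are joined by at least $n^2/70$ walks of length three. So nodes of the same sign are joined by at least $n^3/75$ walks of length four. In either case at least $n^{\ell-1}/80$ of these walks meet the distinctness requirement, and each of them becomes a directed path of $J$ with probability $(\beta-\xi)^\ell$. Give each walk weight $n^{1-\ell}$, and apply Lemma 2.4 with $k,M=O(1)$ and $c=O(1/n)$.

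For (R5), the $\mu_s$-measure of the placements using only spare resources has expectation at least $(\xi p)^{K+1}$. By Lemma 4.2(1), we may apply Lemma 2.4 with $k,M=O(1)$ and $c=O(1/n)$. So a.a.s. this measure is at least half its expectation for every slot. Each placement has measure at most $3(2/n)^{|V(P)|}$, and (R5) follows. ∎

### 4.5 Rounding

Given embeddings $\varphi_x$ of $T'$, let $H$ be the oriented graph of unused edges of $G$, and put
$$X_y=\{x\in I:y\in\varphi_x(W)\}.$$
The following is the main result of this section.

**Lemma 4.4.** *There is a labelling satisfying (R1)–(R5), and an extension of the maps $\varphi_x$ to edge-disjoint embeddings of $T'$, with the following properties.*

- **(P1)** *$R\subseteq E(H)$, and $Z_x\cap\varphi_x(V(T'))\subseteq\varphi_x(S)$ for all $x$.*
- **(P2)** *Each vertex meets at most $5\xi n$ edges of $H$ outside $R$.*
- **(P3)** *$|X_y|=w\pm\xi n$ for all $y$.*
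- **(P4)** *If $y\ne z$, then at least $5p^3w$ indices $x\in X_y$ satisfy $z\in Z_x$.*
- **(P5)** *$|\varphi_x(W)\cap N_H(z)|\le\beta^{3/2}n$ for all $x$ and $z$.*

*Proof.* Until Step 5 we ignore postponed slots, and all placements are generic.

*Step 1: Units.* We group the resources used by a placement into *units*. An attaching edge in a heavy bundle, with end $v$ in the piece, gives one unit: the couple formed by its image and $(x,\psi(v))$. Every other resource used is a unit on its own.

Given the labels, assign weight zero to each couple containing a resource which is not free, and divide the other weights by $(1-q)(1-2p)$. The new weights at each resource sum to at most
$$\frac{(1+\gamma)(1-\alpha)}{(1-q)(1-2p)}\le1-\frac\alpha2.$$
Apply Lemma 3.1, with seeds independent of the labels, to obtain a matching $M$ in $\Gamma$. A couple is *open* if it belongs to $M$. A single resource is *open* if it is free and not covered by $M$. Distinct open units are disjoint, and consist of free resources.

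Let $\pi(a)$ be the probability, over both labels and seeds, that the unit $a$ is open. For a couple this equals its original weight. Let $\mu(a)=\sum_s\mu_s(\psi\text{ has unit }a)$, and define $\mu(a,a')$ likewise for two units.

**Claim.** *We have $\mu(a)\le\pi(a)$ for every unit $a$, and $\mu(a,a')=O(\lambda)$ for distinct units $a,a'$.*

For a couple from a bundle $B$, Lemma 4.2(2) gives $\mu(a)\le(1+\gamma)|B|/n=\pi(a)$. For a single edge, Lemma 4.2(4) gives
$$\mu(a)\le(1+\gamma)\frac{n-2w-h}n\le1-q-(1+\gamma)\frac hn\le\pi(a).$$
For a single pair, at most $n-h$ vertices of $T'$ are relevant. They include the designated leaves of at least $3\alpha n/4$ intact pivots. By Lemma 4.2(2),
$$\mu(a)\le(1+\gamma)\frac{n-h-3\alpha n/4}n\le1-2p-(1+\gamma)\frac hn\le\pi(a).$$

For the second assertion we use Lemma 4.2(1). Suppose first that one of the units contains a pair $(x,z)$. Only the at most $n$ slots of copy $x$ contribute. Having both units prescribes the images of two vertices of the piece, unless the other unit is a single attaching edge joining an anchor to $z$. In that case its bundle is light, so there are at most $\lambda n$ such slots, each contributing $O(1/n)$.

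Suppose instead that both units are single edges. Together they have at least three ends. At most $4n$ slots have an anchor among these ends. Each contributes $O(n^{-2})$, since no vertex of a piece is adjacent to two vertices of $S$. Each of the other $O(n^2)$ slots contributes $O(n^{-3})$. This proves the claim.

*Step 2: Independence.* Regard the label and seed of each resource as one random variable. Whether a unit is open depends only on the variables within distance $\rho$ of it in $\Gamma$. So each unit depends on at most $b$ variables, and each variable affects at most $b$ units.

Let $\psi$ be a placement of $s=(x,P)$, and consider two distinct resources used by $\psi$ which are within distance $2\rho$ in $\Gamma$. By $(*)$ and genericity, they contain the same vertices of $\psi(V(P))$. They must therefore be a pair $(x,z)$ and an attaching edge joining $z$ to an anchor close to $x$. If the bundle is heavy, they form one unit. If it is light, we call these two units *exceptional* for $(s,\psi)$, and regard them together as one *block*. Every other unit is a block on its own. Distinct blocks then depend on disjoint sets of variables.

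Put $\tau=\alpha^2/16$, and condition on the labels. A block cannot be open unless its resources are free. If they are free, then a couple is open with probability equal to its rescaled weight. Any other block is open with probability between $\tau$ and $1$, by Lemma 3.1(2).

Let $\pi(s,\psi)$ be the probability that all units of $\psi$ are open. At most two of them are couples, so $\pi(s,\psi)=\Omega(n^{-2\theta})$. Define
$$\nu(s,\psi)=\frac{\mu_s(\psi)}{\pi(s,\psi)}\,\mathbf 1[\text{all units of }\psi\text{ are open}].$$
Then $\mathbb E\nu(s,\psi)=\mu_s(\psi)$ and $\nu(s,\psi)=O(n^{2\theta})\mu_s(\psi)$.

Let $E$ be an event determined by the label of one resource not used by $\psi$. At most one block depends on this label. By the bounds above, conditioning on $E$ changes the probability that this block is open by a factor between $\tau$ and $1/\tau$. Hence
$$\tau\,\mathbb P(E)\,\mu_s(\psi)\le\mathbb E\bigl(\nu(s,\psi)\mathbf 1_E\bigr)\le\tau^{-1}\mathbb P(E)\,\mu_s(\psi).\tag{4}$$

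*Step 3: Concentration.* For a fixed slot $s$, Lemma 2.4 applies to $\sum_\psi\nu(s,\psi)$ with $kMc=O(n^{4\theta}b^2/n)$. So a.a.s. every slot has total $\nu$-weight $1\pm o(1)$.

Now fix a unit $a$. The placements for which $a$ is exceptional come from $O(b\lambda n)$ slots, so their total $\nu$-weight is $O(n^{2\theta}b\lambda)=o(1)$. The remaining placements with unit $a$ have total $\nu$-weight at most
$$\sum\frac{\mu_s(\psi)}{\pi(s,\psi)}\,\mathbf 1[\text{all units of }\psi\text{ other than }a\text{ are open}].$$
By independence, this sum has expectation at most $\mu(a)/\pi(a)\le1$. By the claim, Lemma 2.4 applies with $kMc=O(n^{4\theta}b^2\lambda)\le\lambda^{1/2}$. So a.a.s. every unit has total $\nu$-weight at most $1+o(1)$. In addition, the weight shared by two units, or by a slot and a unit, is always $O(n^{2\theta}\lambda)\le\lambda^{1/2}$.

We also track the following *test functions* $\omega(s,\psi)$, where $s=(x',P)$, for all $x\in I$ and all distinct $y,z\in V$:

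- **(T1)** $\mathbf 1[x'=x]$;
- **(T2)** $\mathbf 1[y\text{ is an anchor of }s]$;
- **(T3)** $\sum_{v\in V(P)}\deg_{T'}(v)\,\mathbf 1[\psi(v)=y]$;
- **(T4)** $\mathbf 1[y\in\psi(W\cap V(P))]$;
- **(T5)** $\mathbf 1[y\in\psi(W\cap V(P))]\,\mathbf 1[z\in Z_{x'}]$;
- **(T6)** $\mathbf 1[x'=x]\,|\psi(W\cap V(P))\cap N_R(z)|$.

Each takes values in $[0,K+1]$. Write $\nu(\omega)=\sum_{s,\psi}\nu(s,\psi)\omega(s,\psi)$. In each case the terms which can be non-zero have total $\mu$-weight $O(n)$, and those affected by any one variable have total $\mu$-weight $O(b)$. Lemma 2.4, with $kMc=O(n^{1+4\theta}b^2)$, shows that a.a.s. $\nu(\omega)=\mathbb E\nu(\omega)\pm o(n)$ for every test function.

The postponed pieces have at most $K\zeta n$ vertices, so Lemma 4.2(3) and (4) give the following values of $\mathbb E\nu(\omega)$.

- For (T1) and (T2), it is the number of slots concerned.
- For (T3), it is at least $\sum_{v\in V(T')\setminus S}\deg_{T'}(v)-3\gamma n$.
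- For (T4), it is $w\pm\gamma n$.
- For (T5), it is at least $\tau p(w-\gamma n-O(1))\ge6p^3w$. Here we discard the placements whose images contain both $y$ and $z$, which have total $\mu$-weight $O(1)$.
- For (T6), it is at most $2\beta w/\tau$. Here (4) applies to edges not used by $\psi$, while a placement using an edge of $R$ has $\nu$-weight zero.

Fix labels and seeds for which all these conclusions and (R1)–(R5) hold.

*Step 4: The hypergraph matching.* Put $D=\lceil\lambda^{-1/2}\rceil$. For each slot $s$, sample $D$ placements independently, with probabilities proportional to $\nu(s,\cdot)$. Each sample gives a hyperedge consisting of $s$, the units of the placement, and new dummy vertices which bring its size to $2K+3$. Call the resulting hypergraph $\mathcal H$.

By Step 3 and Chernoff's inequality, there is an outcome in which $\mathcal H$ has maximum degree at most $\Delta=(1+o(1))D$ and maximum codegree at most $\log^2n$, and in which $\omega(E(\mathcal H))=D(\nu(\omega)\pm o(n))$ for every test function.

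Let $\omega_0$ be one of the functions (T1), so $\omega_0(E(\mathcal H))\ge Dn/(2K)$. Apply Theorem 2.6 to $\omega_0$ and all the functions $\omega+\omega_0$. Its hypotheses hold because $\Delta$ is of the order of a small positive power of $n$. By subtraction we obtain a matching $\mathcal M$ with
$$\omega(\mathcal M)=\nu(\omega)\pm o(n)$$
for every test function. Distinct open units are disjoint, so the placements in $\mathcal M$ use disjoint sets of free resources.

*Step 5: The remaining slots.* Now include the postponed slots. By (T1) and (T2), at most $3\zeta n$ unplaced slots belong to any one copy or have any one vertex as an anchor. Apply Lemma 2.7 with $\eta=7\zeta$, taking these slots as tasks, their copies as colours, and the placements from (R5) as options. This completes the embeddings of $T'$, using only spare resources and adding at most $2\zeta^{1/3}n$ edges at each vertex.

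Property (P1) holds by construction. Properties (P3) and (P4) follow from (T4) and (T5).

Each vertex $y$ plays every role in $S$ exactly once. So by (T3) it meets at least $2(n-2w)-4\gamma n$ used edges. By (R1), the number of edges of $H$ at $y$ outside $R$ is at most
$$4w+4\gamma n-(4\beta-4\xi-\gamma)n\le5\xi n,$$
which is (P2). Finally, (T6) and (P2) give
$$|\varphi_x(W)\cap N_H(z)|\le2\beta w/\tau+3K\zeta n+5\xi n+o(n)\le\beta^{3/2}n,$$
which is (P5). ∎

## 5 Adding the leaves

Fix the labelling and embeddings from Lemma 4.4. The graph $H$ has exactly $2wm=2\sum_y|X_y|$ edges. We first decide at which end of each edge the pivot will lie, and then to which copy the edge will belong.

### 5.1 Assigning edges to their ends

An edge $y\to z$ of $H$ may be *owned* either by the node $y^+$ or by the node $z^-$. For a node $A=y^\sigma$, put $X_A=X_y$, and let $Y_A\subseteq N^\sigma_H(y)$ be the set of other ends of the edges owned by $A$.

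**Lemma 5.1.** *Owners can be chosen so that $|Y_A|=|X_A|$ and $|Y_A\cap Z_x|\ge pw/2$ for every node $A$ and every $x\in I$.*

*Proof.* Initially give an edge $y\to z$ to $z^-$ if it lies in $R^-$, and to $y^+$ otherwise. By (R1), (P2) and (P3), we have $|Y_A|=|X_A|\pm8\xi n$ for every node $A$. The differences $|Y_A|-|X_A|$ sum to zero, so we can pair each unit of surplus with a unit of deficit.

An edge $A\to A'$ of $J$ corresponds to an edge of $R$ which is owned by $A$ and could be passed to $A'$. Changing owners along a directed path of $J$ therefore moves one unit from its first node to its last, and leaves all other totals unchanged.

Apply Lemma 2.7 with $40\xi$, $\beta^5$ and $3$ in place of $\eta$, $\kappa$ and $K$. The tasks are the surplus–deficit pairs, each with its own colour, and the options are the paths given by (R4). We obtain edge-disjoint paths, and changing owners along them gives $|Y_A|=|X_A|$ for all $A$. At most $4\xi^{1/3}n$ edges change owner at each vertex, so the second conclusion follows from (R1). ∎

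### 5.2 Assigning edges to copies

*Proof of Theorem 1.4.* We may assume that $\alpha\le1/3$. Take the embeddings from Lemma 4.4 and the owners from Lemma 5.1.

We process the nodes in a fixed order. At a node $A=y^\sigma$ we choose a perfect matching between $X_A$ and $Y_A$. If $x$ is matched to $z$, then we send a deleted leaf of the pivot $\varphi_x^{-1}(y)$ to $z$. This is the out-leaf if $\sigma=+$, and the in-leaf if $\sigma=-$. Call $(x,z)$ *blocked* if $z$ already lies in copy $x$. If we never use a blocked pair, then we obtain $m$ copies of $T$ which use every edge of $G$ exactly once.

Let $F_A$ be the bipartite graph of reserved pairs in $X_A\times Y_A$. By (P4) and Lemma 5.1, its minimum degree is at least $5p^3w$. We claim that it still has a perfect matching after the deletion of any subgraph of maximum degree at most $p^4w$.

Indeed, otherwise there are $X\subseteq X_A$ and $Y\subseteq Y_A$ with $|X|+|Y|>|X_A|$ and no remaining edge between them. The minimum degree forces $|X|,|Y|\ge4p^3w$. By (R3), $F_A$ has at least $2p^4w|X|$ edges between $X$ and $Y$. At most $p^4w|X|$ of them were deleted, a contradiction.

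When we reach $A$, we stop if some element of $X_A\cup Y_A$ lies in more than $p^4w/2$ blocked edges of $F_A$. Otherwise the claim, applied repeatedly, gives $\lceil p^4w/2\rceil$ edge-disjoint perfect matchings of unblocked pairs. We choose one of them uniformly at random. Thus, given the past, each pair is chosen at $A$ with probability at most $2/(p^4w)$.

It remains to show that with positive probability we never stop. Fix $A=y^\sigma$. By (P1), each element of $X_A\cup Y_A$ initially lies in at most $\varepsilon n$ blocked edges of $F_A$.

Let $x\in X_A$. At an earlier node $A'$ with $x\in X_{A'}$, the conditional probability that $x$ is matched into $Y_A$ is at most $2|Y_A\cap Y_{A'}|/(p^4w)$. There are at most $2w$ such nodes. If $A'$ is the other node of $y$, then $Y_A\cap Y_{A'}$ is empty. Otherwise (R2) and (P2) give $|Y_A\cap Y_{A'}|\le\beta^{3/2}n$.

Let $z\in Y_A$. At an earlier node $A'$ with $z\in Y_{A'}$, the conditional probability that $z$ is matched into $X_A$ is at most $2|X_A\cap X_{A'}|/(p^4w)$. These nodes come from distinct vertices of $N_H(z)$. So (P3) and (P5) give
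$$\sum_{A'}|X_A\cap X_{A'}|\le\sum_{x\in X_A}|\varphi_x(W)\cap N_H(z)|\le2w\beta^{3/2}n.$$

In both cases the bounds on the conditional probabilities sum to at most $4\beta^{3/2}n/p^4\le p^4w/8$. Apply Lemma 2.5, taking the indicators to be zero once the process has stopped. With probability $1-e^{-\Omega(n)}$, at most $p^4w/4$ further edges of $F_A$ at the given element become blocked before $A$ is reached. There are $O(n^2)$ choices of a node and an element, and $p^4w/4+\varepsilon n\le p^4w/2$. By a union bound, a.a.s. the process never stops. ∎

## 6 Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* By a result of Mycroft and Naia [15, Theorem 1.6], a uniformly random labelled oriented tree on $k$ vertices a.a.s. contains at least $k/250$ vertex-disjoint pendant stars, each containing both an in-leaf and an out-leaf of the tree. The centres of these stars are pivots. So a.a.s. Theorem 1.4 applies to $T$ with $\alpha=1/250$. ∎

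*Proof of Theorem 1.3.* We may assume that $\alpha\le1$. A regular tournament has odd order, so write $m=2k+1$. Then $k\ge(1+\alpha/3)n$, and hence $k-n\ge\alpha k/4$.

Join $\lfloor(k-n)/3\rfloor$ new vertices to a vertex of $T$, and give each of them a new in-leaf and a new out-leaf. Add at most two further leaves to obtain an oriented tree $T^*\supseteq T$ with exactly $k$ edges and at least $\alpha k/20$ pivots. By Theorem 1.4 the tournament decomposes into $m$ copies of $T^*$, and each of them contains a copy of $T$. ∎

## 7 Concluding remarks

Neither hypothesis of Theorem 1.4 can simply be omitted. If a directed path with $n$ edges decomposes a tournament on $2n+1$ vertices, then $\sum_y|\deg^+(y)-\deg^-(y)|\le2(2n+1)$. Many tournaments satisfying condition 2 violate this. A full answer to Question 1.1 must therefore use exact regularity, and must cover the last edges without pivots.

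For the other hypothesis, take a tree with $n$ edges which has at least $n/10$ pivots and contains a directed path with at least $0.6n$ edges. In the transitive tournament on $2n+1$ vertices, $n(n+1)$ edges go from the first $n$ vertices to the rest. Each copy of the tree contains at most $0.4n+1$ of them, so for large $n$ there is no decomposition.

A random oriented tree has no such long directed path, and we do not know whether Theorem 1.2 needs any assumption on the tournament.

**Question 7.1.** *Does almost every oriented tree with $n$ edges decompose every tournament on $2n+1$ vertices?*
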